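\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{remark}[thm]{Remark}
\newenvironment{rem}{\begin{remark}\rm}{\end{remark}}

\newcommand{\sh}{\mathbin{\sqcup\mkern-3mu\sqcup}}
\newcommand{\QED}{\hfill$\square$\medskip}

\begin{document}

\title[Hopf statistics on edge-labeled posets]{Hopf statistics on
edge-labeled posets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{06A07, 16T30, 05E05, 05A05}
\keywords{edge-labeled poset, Hopf algebra, quasi-symmetric function,
shuffle-compatible statistic, peak set}

\begin{abstract}
Bergeron and Sottile showed that counting the maximal chains of an
edge-labeled poset by descent set gives a Hopf morphism.
We determine which statistics can take the place of the descent set.
Among those that separate some two words of equal length without repeated
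letters, there are exactly six: the descent, peak, and valley sets, each with
two conventions for ties.
Without that hypothesis there are uncountably many.
We also prove a linear form of the classification over any field, which
implies Tang's conjecture on permutation statistics that are both
shuffle-compatible and substring-compatible.
\end{abstract}

\maketitle

Ehrenborg~\cite{Ehrenborg} turned the flag $f$-vector into a Hopf morphism
from graded posets to quasi-symmetric functions.
Bergeron and Sottile~\cite{BS} obtained such a morphism for edge-labeled
posets by recording the descent set of the labels along each maximal chain.
Their theorem was later placed in the general frameworks of Pieri
operators~\cite{BMSW} and combinatorial Hopf algebras~\cite{ABS}, and the
first of these papers also treats peaks.
This leaves the question of which other statistics on labels would serve.

Compatibility with products of posets is the shuffle-compatibility of Gessel
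and Zhuang~\cite{GZ}.
Many permutation statistics have this property, including some that are not
determined by the descent set~\cite{Oguz}.
Daugherty and Liang~\cite{DL} extended the notion to words with repeated
letters.
Compatibility with coproducts is the substring-compatibility of
Tang~\cite{Tang}, who conjectured that the only nontrivial permutation
statistics with both properties are the descent, peak, and valley sets.
Tang showed that any other must be trivial in lengths up to $6$, and that it
can first become nontrivial only at a prime power length.

We find every statistic for which the theorem of Bergeron and Sottile holds,
apart from those that merely count maximal chains when no chain repeats a
label.
We show that there are uncountably many of this last kind.
The main step is a classification of linear spaces of functions on
permutations.
It contains Tang's conjecture, and does not rely on the partial results just
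mentioned.\bigskip

\noindent{\bf 1. Words and statistics. }
A {\em word} is a finite sequence $w=w_1\cdots w_n$ of rational numbers, and
$|w|=n$ is its length.
Only the relative order of letters will matter; we use rationals in order to
have room between them.
A {\em permutation} is a word with distinct letters, and a {\em factor} of
$w$ is a word $w_iw_{i+1}\cdots w_j$.
Words are {\em disjoint} if they have no letter in common.
We write $\overline{w}$ for the reverse of $w$, and $u\sh v$ for the formal
sum of the $\binom{|u|+|v|}{|u|}$ shuffles of $u$ and $v$.

A {\em statistic} is an equivalence relation $\sim$ on words such that
equivalent words have the same length and order-isomorphic words are
equivalent.
It is {\em trivial} if all words of each length are equivalent.
Let $A^\sim$ be the free abelian group on the classes $[w]$, graded by length,
and extend $w\mapsto[w]$ linearly.
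Following~\cite{GZ,DL,Tang}, we call $\sim$
\begin{itemize}
\item {\em shuffle-compatible} if, for disjoint $u$ and $v$, the element
      $[u\sh v]$ depends only on $[u]$ and $[v]$;
\item {\em substring-compatible} if $w\sim w'$ implies
      $w_i\cdots w_j\sim w'_i\cdots w'_j$ for all $i\leq j$.
\end{itemize}
The same definitions apply to relations defined on permutations only, which
we call {\em permutation statistics}.

Each of the following sets gives a statistic, in which two words of the same
length are equivalent when their sets agree.
$$
\begin{array}{lll}
\mbox{descents:}\quad&\{i\mid w_i>w_{i+1}\},&\{i\mid w_i\geq w_{i+1}\},\\[2pt]
\mbox{peaks:}&\{i\mid w_{i-1}\leq w_i>w_{i+1}\},\quad&
              \{i\mid w_{i-1}<w_i\geq w_{i+1}\},\\[2pt]
\mbox{valleys:}&\{i\mid w_{i-1}>w_i\leq w_{i+1}\},&
              \{i\mid w_{i-1}\geq w_i<w_{i+1}\}.
\end{array}
$$
We call these the six {\em classical} statistics.
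On permutations the two columns agree, and give the usual descent, peak, and
valley sets.\bigskip

\noindent{\bf 2. Incidence Hopf algebras. }
An {\em edge-labeled poset} $P$ is a finite graded poset with $\hat0$ and
$\hat1$ in which each cover carries a label.
Reading the labels up a maximal chain $\rho$ gives a word $w(\rho)$.
Intervals and products inherit labelings.
For a statistic $\sim$, set
$$
F^\sim_P\ :=\ \sum_\rho\,[w(\rho)]\ \in\ A^\sim,
$$
the sum over all maximal chains of $P$.
We say that $\sim$ is a {\em Hopf statistic} if $A^\sim$ has a graded Hopf
algebra structure in which
\begin{equation}\label{eq:hopf}
F^\sim_{P\times Q}\ =\ F^\sim_P\cdot F^\sim_Q
\qquad\mbox{and}\qquad
\Delta F^\sim_P\ =\ \sum_{x\in P}F^\sim_{[\hat0,x]}\otimes F^\sim_{[x,\hat1]}
\end{equation}
for all edge-labeled posets $P$ and $Q$ with disjoint sets of labels.

This says that $P\mapsto F^\sim_P$ is a Hopf morphism.
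Indeed, identify two edge-labeled posets when some isomorphism between them
preserves $F^\sim$ on every interval.
By~(\ref{eq:hopf}), the product of disjointly labeled representatives is well
defined on the resulting classes.
Thus any family closed under intervals and products spans an incidence Hopf
algebra, which $F^\sim$ maps to $A^\sim$.
For the statistic $\{i\mid w_i>w_{i+1}\}$, we may identify $[w]$ with the
fundamental quasi-symmetric function indexed by its descent set.
The main theorem of~\cite{BS} is then the assertion that this statistic is
Hopf.

The Hopf algebra in the next proof was constructed for permutation statistics
by Tang~\cite[Section 3]{Tang}.

\begin{prop}\label{prop:hopf}
A statistic is Hopf if and only if it is shuffle-compatible and
substring-compatible.
\end{prop}

\noindent{\bf Proof. }
When $P$ and $Q$ are chains, (\ref{eq:hopf}) reads
\begin{equation}\label{eq:words}
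[u]\cdot[v]\ =\ [u\sh v]\qquad\mbox{and}\qquad
\Delta[w]\ =\ \sum_{w=w'w''}[w']\otimes[w''],
\end{equation}
where $u$ and $v$ are disjoint.
The first formula gives shuffle-compatibility.
The second has one term in each bidegree, so $[w]$ determines the classes of
the prefixes and suffixes of $w$, and hence those of all its factors.

Conversely, the two compatibilities allow us to define an associative product
and a coassociative coproduct by~(\ref{eq:words}).
Cutting a shuffle of $u$ and $v$ in two amounts to cutting $u$ and $v$ and
shuffling the pieces, so $A^\sim$ is a bialgebra.
It is graded and connected, and therefore has an antipode.
A maximal chain of $P\times Q$ is a shuffle of maximal chains of $P$ and $Q$,
and a maximal chain of $P$ through $x$ is a pair of maximal chains of
$[\hat0,x]$ and $[x,\hat1]$.
This gives~(\ref{eq:hopf}).
\QED

Here is our main result, which is proved in Section 5.

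\begin{thm}\label{thm:main}
Let $\sim$ be a statistic.
\begin{enumerate}
\item[(i)] Suppose that some two permutations of the same length are
inequivalent. Then $\sim$ is Hopf if and only if it is one of the six
classical statistics.
\item[(ii)] Suppose that all permutations of each length are equivalent and
that $\sim$ is Hopf. Then either $\sim$ is trivial, or there is an $n\geq2$
for which the constant words of length $n$ form a class by themselves.
\end{enumerate}
\end{thm}
\medskip

\noindent{\bf 3. Functions on permutations. }
Fix a field $K$.
For each $n\geq1$, let $H_n$ be a vector space of $K$-valued functions on
permutations of length $n$, each depending only on the relative order of the
letters.
We extend these functions linearly.
For linear combinations $\xi,\eta$ of permutations of length $n$, write
$\xi\equiv\eta$ if $f(\xi)=f(\eta)$ for every $f\in H_n$.
Given $f\in H_m$ and $g\in H_n$, define
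$$
(f\odot g)(w_1\cdots w_{m+n-1})\ :=\
f(w_1\cdots w_m)\,g(w_m\cdots w_{m+n-1}).
$$
Note that the two factors share a letter.
The family $H=(H_n)$ is {\em admissible} if
\begin{enumerate}
\item[(H1)] each $H_n$ contains the constants;
\item[(H2)] $f\odot g\in H_{m+n-1}$ whenever $f\in H_m$ and $g\in H_n$;
\item[(H3)] $\xi\sh v\equiv0$ whenever $\xi\equiv0$ and $v$ is a permutation
disjoint from every term of $\xi$.
\end{enumerate}
It is {\em trivial} if it contains only constants.

Suppose that a permutation statistic is shuffle-compatible and
substring-compatible.
Then the functions constant on its classes form an admissible family: (H2)
follows from substring-compatibility and (H3) from shuffle-compatibility.
The descent, peak, and valley sets are clearly substring-compatible.
The descent set is shuffle-compatible by work of Stanley~\cite{Stanley}, and
the peak set by work of Stembridge~\cite{Stembridge}; see~\cite{GZ}.
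Negating letters gives the same for the valley set.
We show that there are no further nontrivial admissible families, whether or
not they come from a statistic.

\begin{thm}\label{thm:linear}
Over any field, a nontrivial admissible family consists of all functions of
the descent set, or all functions of the peak set, or all functions of the
valley set.
\end{thm}

\begin{cor}[Tang's conjecture]\label{cor:tang}
The only permutation statistics that are both shuffle-compatible and
substring-compatible are the trivial statistic and the descent, peak, and
valley sets.
\end{cor}

The proof of Theorem~\ref{thm:linear} occupies this section and the next,
throughout which $H$ is admissible.
Reversing all words, or negating all letters, carries $H$ to another
admissible family.
We refer to these symmetries as {\em reversal} and {\em negation}.

We begin with an identity that moves any chosen letter to the front of a word.
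It is a standard consequence of the antipode formula for the shuffle
algebra~\cite{Reutenauer}, and underlies the Kleiss--Kuijf
relations~\cite{KK}.

\begin{lem}\label{lem:pivot}
For words $u,v$ and a letter $x$,
\begin{equation}\label{eq:pivot}
uxv\ =\ \sum_{u=u'u''}(-1)^{|u''|}\;u'\sh
\bigl(x\,(\overline{u''}\sh v)\bigr).
\end{equation}
\end{lem}

\noindent{\bf Proof. }
In each term on the right, the letters preceding $x$ form a prefix $p$ of $u$.
Collecting terms by this prefix gives
$$
\sum_{u=pt}p\,x\,\Bigl(\Bigl(\,\sum_{t=qr}(-1)^{|r|}\,q\sh\overline{r}\Bigr)
\sh v\Bigr).
$$
The inner sum vanishes when $t$ is nonempty, since the terms ending in $t_j$
arise from the two cuts on either side of $t_j$, with opposite signs.
Only $p=u$ remains.
\QED

\begin{lem}\label{lem:front}
In the following, $xw$ and $x'w$ range over permutations that differ in their
first letter, with $w$ nonempty.
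\begin{enumerate}
\item[(i)] If $xw\equiv x'w$ always, then $H$ is trivial.
\item[(ii)] If $xw\equiv x'w$ whenever $x$ and $x'$ lie on the same side of
$w_1$, then every function in $H$ depends only on the descent set.
\end{enumerate}
\end{lem}

\noindent{\bf Proof. }
Let $\pi$ and $\pi'$ be permutations of the same length, and in case (ii) with
the same descent set.
We must show that $\pi\equiv\pi'$, and we may assume that every letter of
$\pi'$ exceeds every letter of $\pi$.
Replace the letters $\pi_i$ by $\pi'_i$ one at a time, in decreasing order of
$\pi'_i$.
In case (ii) the descent set never changes, for if just one of two adjacent
positions has been replaced, then it holds the larger letter both in the
current word and in $\pi'$.

Consider one step, from $uxv$ to $ux'v$.
By~(\ref{eq:pivot}) and (H3), it is enough to know that $xs\equiv x's$ for
each shuffle $s$ of $\overline{u''}$ and $v$, where $u''$ is a suffix of $u$.
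This is clear if $s$ is empty, and in case (i) it is the hypothesis.
In case (ii), a nonempty $s$ begins with a neighbor of $x$ in $uxv$, and $x$
and $x'$ lie on the same side of that neighbor.
\QED

The key step is to use one function in $H$ to detect where a new letter has
been inserted, and thereby to isolate a single term of a shuffle product.

\begin{prop}\label{prop:descent}
Every function in $H$ depends only on the descent set.
\end{prop}

\noindent{\bf Proof. }
Assume that $H$ is nontrivial.
By Lemma~\ref{lem:front}(i) and reversal, there are $\phi\in H_m$ and a
permutation $y$ of length $m-1$ such that $\phi(yp)$ is not independent of the
last letter $p$.
This value depends only on the position of $p$ relative to the letters of $y$.
Hence there is a letter $y_j$ such that $\phi(yp)$ changes as $p$ passes from
just below $y_j$ to just above it.

Let $g\in H_n$, and let $xw$ and $x'w$ be permutations of length $n\geq2$ with
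$x$ and $x'$ on the same side of $w_1$.
Replace $y$ by an order-isomorphic word, disjoint from $xw$ and $x'w$, in
which $y_j$ separates $w_1$ from both $x$ and $x'$, while all other letters of
$y$ lie outside the smallest interval containing $w_1$, $x$, and $x'$.
Then $\phi(yx)=\phi(yx')\neq\phi(yw_1)$.
After subtracting a constant from $\phi$, we have
$$
\phi(yw_1)\ =\ 0\qquad\mbox{and}\qquad\phi(yx)\ =\ \phi(yx')\ \neq\ 0.
$$
Since $x\equiv x'$ as words of length one, (H2) and (H3) give
$$
(\phi\odot g)(x\sh yw)\ =\ (\phi\odot g)(x'\sh yw).
$$

We compare the two sides according to where the new letter is inserted.
If it is to the left of the last letter of $y$, then $g$ is evaluated at
$y_{m-1}w$ on both sides.
The values of $\phi$ also agree, as no letter of $y$ lies between $x$ and
$x'$.
If it is to the right of $w_1$, then both terms contain the factor
$\phi(yw_1)=0$.
The one remaining position gives
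$$
\phi(yx)\,g(xw)\ =\ \phi(yx')\,g(x'w).
$$
Thus $xw\equiv x'w$, and Lemma~\ref{lem:front}(ii) applies.
\QED\medskip

\noindent{\bf 4. Peaks and valleys. }
As usual, encode the descent set of a permutation of length $r+1$ by a
monomial of degree $r$ in noncommuting variables, writing $a$ for an ascent
and $b$ for a descent.
Peaks correspond to factors $ab$.
By Proposition~\ref{prop:descent}, we may regard $H_{r+1}$ as a space of
linear functions on the degree $r$ part of $K\langle a,b\rangle$, and use
$\equiv$ there.
For $U$ and $V$ of the appropriate degrees,
$$
(f\odot g)(UV)\ =\ f(U)\,g(V).
$$
Negation exchanges $a$ and $b$.
Reversal exchanges them and also reverses monomials.

Put $e:=a-b$.
In this notation, Lemma~\ref{lem:front}(i) says that $H$ is trivial if
$eV\equiv0$ for every monomial $V$.
By reversal, the same is true if $Ue\equiv0$ for every monomial $U$.
Monomials may be empty.
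For a monomial $W=c_1\cdots c_m$ and $k\in\{1,2\}$, set
$$
Z_k(W)\ :=\ e^kb\,W\ +\ \sum_{i=1}^m
c_1\cdots c_{i-1}\,(ae^kb)\,c_{i+1}\cdots c_m\ +\ W\,ae^k.
$$

\begin{lem}\label{lem:block}
If $e^k\equiv0$, then $Z_k(W)\equiv0$ for every monomial $W$.
\end{lem}

\noindent{\bf Proof. }
Let $\xi=12-21$ if $k=1$, and $\xi=123-132-213+321$ if $k=2$.
Then $\xi$ is encoded by $e^k$.
Take a permutation $w$ with negative letters that is encoded by $W$.
By (H3), $\xi\sh w\equiv0$.

Fix the set of positions that the letters of $\xi$ occupy in the shuffle.
If the $j$th and $(j{+}1)$st of these positions are not adjacent, then the
descent set of the shuffle does not depend on whether the term of $\xi$ has a
descent at $j$.
The contributions then cancel.
Otherwise $\xi$ is inserted as a block, either before $w$, between two of its
letters, or after it.
These insertions give the terms of $Z_k(W)$.
\QED

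\begin{lem}\label{lem:either}
In the following, $U$ and $V$ range over all monomials.
\begin{enumerate}
\item[(i)] If $e\equiv0$, then $Uae\equiv0$ for all $U$, or $eaV\equiv0$ for
all $V$.
\item[(ii)] If $e^2\equiv0$, then $Ubae\equiv0$ for all $U$, or $ebaV\equiv0$
for all $V$.
\end{enumerate}
\end{lem}

\noindent{\bf Proof. }
For a monomial $C=c_1\cdots c_{k+1}$, the definition of $Z_k$ gives
$$
Z_k(UCV)\ =\ Z_k(U)\,CV\ +\ UC\,Z_k(V)\ +\ U\,E\,V,
$$
where
$$
E\ =\ \sum_{i=1}^{k+1}c_1\cdots c_{i-1}\,(ae^kb)\,c_{i+1}\cdots c_{k+1}
\ -\ ae^k\,C\ -\ C\,e^kb.
$$
Let $f$ and $g$ be functions in $H$ on the degrees of $UC$ and $CV$,
respectively.
These are also the degrees of $Z_k(U)$ and $Z_k(V)$.
If $e^k\equiv0$, then Lemma~\ref{lem:block} shows that $f$ vanishes on
$Z_k(U)$, that $g$ vanishes on $Z_k(V)$, and that $f\odot g$ vanishes on
$Z_k(UCV)$.
Therefore $(f\odot g)(UEV)=0$.

For $k=1$ and $C=aa$, we have
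$$
E\ =\ aeba+aaeb-aeaa-aaeb\ =\ -\,ae\cdot ea,
$$
so $f(Uae)\,g(eaV)=0$.
For $k=2$ and $C=baa$, we have
$$
E\ =\ aeebaa+baeeba+baaeeb-aeebaa-baaeeb\ =\ bae\cdot eba,
$$
so $f(Ubae)\,g(ebaV)=0$.
In each case the pairs $(f,U)$ and $(g,V)$ may be chosen independently, which
proves the lemma.
\QED

\begin{lem}\label{lem:peak}
If $e\equiv0$ and $eaV\equiv0$ for every monomial $V$, then every function in
$H$ depends only on the peak set.
\end{lem}

\noindent{\bf Proof. }
Let $uxyv$ be a permutation whose two smallest letters are $x<y$.
Apply~(\ref{eq:pivot}) to $uxyv$ at the letter $x$, and to $uyxv$ at the
letter $y$.
This writes $uxyv-uyxv$ as a signed sum of expressions
$$
u'\sh(xsyt-ysxt),
$$
where $s$ and $t$ are words.
If $s$ is nonempty, then $xsyt$ and $ysxt$ have the same descent set.
If $s$ is empty, then their difference is encoded by $e$ or by some $eaV$.
Thus $uxyv\equiv uyxv$, by (H3).

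Pad each monomial $W$ to form $bWa$.
Since $u$ and $v$ may be empty or have arbitrary descent sets, we have shown
that replacing any factor $baa$ of $bWa$ by $bba$ does not change $W$ modulo
$\equiv$.
Now cut $bWa$ in the middle of each factor $ab$.
The pieces have the form $b^ia^j$ with $i,j\geq1$, and their lengths are
determined by the degree and the peak set.
Our replacements turn each piece into $b^{i+j-1}a$.
\QED

\noindent{\bf Proof of Theorem~\ref{thm:linear}. }
Let $H$ be nontrivial.
If $e\not\equiv0$, then $H_2$ contains the indicator functions of $a$ and $b$.
Their $\odot$-products are the indicator functions of all descent classes.
By Proposition~\ref{prop:descent}, $H$ consists exactly of the functions of
the descent set.

Now suppose that $e\equiv0$.
We claim that $eaV\equiv0$ for all $V$, or else $ebV\equiv0$ for all $V$.
If both fail, then Lemma~\ref{lem:either}(i) and its image under negation give
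$Uae\equiv0$ and $Ube\equiv0$ for all $U$.
Then $Ue\equiv0$ for all $U$, and $H$ is trivial.
This proves the claim.
Negation exchanges peaks and valleys, so we may assume that $eaV\equiv0$ for
all $V$.
By Lemma~\ref{lem:peak}, every function in $H$ depends only on the peak set.

Suppose that $H_3$ contains only constants, so that $e^2\equiv0$ and
$eb\equiv0$.
Reversal preserves dependence on the peak set and exchanges the two
alternatives in Lemma~\ref{lem:either}(ii).
We may thus assume that $ebaV\equiv0$ for all $V$.
A nonempty monomial that does not begin with $a$ has the form $b^jV'$, where
$j\geq1$ and $V'$ does not begin with $b$.
For $c\in\{a,b\}$, the monomials $cb\,b^jV'$ and $cb\,a^jV'$ have the same
peaks, so
$$
eb\,b^jV'\ \equiv\ eb\,a^jV'\ \equiv\ 0.
$$
Hence $ebV\equiv0$ for all $V$.
We also have $e\equiv0$, and $eaV\equiv0$ because $aaV$ and $baV$ have the
same peaks.
This makes $H$ trivial, a contradiction.

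Therefore $H_3$ contains a nonconstant function of the peak set, and so it
contains the indicator function $\chi$ of $ab$.
Let $\Lambda$ be the peak set of a permutation of length $n\geq2$.
As $\Lambda$ has no two consecutive elements, the indicator function of the
permutations of length $n$ whose peak set contains $\Lambda$ is a
$\odot$-product of copies of $\chi$ and of the constant $1\in H_2$.
By inclusion-exclusion, $H$ contains every function of the peak set.
\QED\medskip

\noindent{\bf 5. Repeated labels. }
We now return to arbitrary words.
Write $x^n$ for the constant word of length $n$ with letter $x$.

\begin{lem}\label{lem:constant}
Let $\sim$ be a Hopf statistic for which some word is not equivalent to any
permutation.
Then the constant words of some length $n\geq2$ form a class, and all
permutations of each length are equivalent.
\end{lem}

\noindent{\bf Proof. }
Let $n$ be the least length of a word that is not equivalent to a permutation.
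Clearly $n\geq2$.
A nonconstant word of length $n$ is a shuffle of two shorter disjoint words.
These are equivalent to permutations, which we may take to be disjoint.
By shuffle-compatibility, the word is equivalent to a shuffle of those
permutations.
So the words of length $n$ that are not equivalent to permutations are
constant.
Since all constant words of length $n$ are order-isomorphic, they form a
class.

Let $xw$ and $x'w$ be permutations.
As $[x^n\sh w]=[(x')^n\sh w]$, the word $x^nw$ is equivalent to some shuffle
of $(x')^n$ and $w$.
By substring-compatibility, the first $n$ letters of that shuffle are equal.
The letters of $x'w$ are distinct and $n\geq2$, so the shuffle is $(x')^nw$.
Passing to suffixes gives $xw\sim x'w$.
Now apply Lemma~\ref{lem:front}(i) to the family of functions on permutations
that are constant on classes.
\QED

\noindent{\bf Proof of Theorem~\ref{thm:main}. }
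The classical statistics are visibly substring-compatible.
Those in the left column are obtained by perturbing equal letters slightly so
that they increase from left to right, and then taking the descent, peak, or
valley set of the resulting permutation.
For the right column, equal letters are made to decrease.
Either perturbation commutes with shuffling disjoint words, so
shuffle-compatibility follows from the case of permutations.
(See also~\cite{DL}, where the first peak statistic is called the cliff set.)
By Proposition~\ref{prop:hopf}, the classical statistics are Hopf.

Part (ii) is immediate from Lemma~\ref{lem:constant}.
For the rest of (i), let $\sim$ be a Hopf statistic that is nontrivial on
permutations.
By Lemma~\ref{lem:constant}, each word $w$ is equivalent to a permutation
$\pi$.
By Corollary~\ref{cor:tang}, the restriction of $\sim$ to permutations is the
descent, peak, or valley set.

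In the first case, the class of $w$ is given by the descent set of $\pi$,
which is $\{i\mid w_iw_{i+1}\sim21\}$ by substring-compatibility.
The word $11$ is equivalent to either $12$ or $21$, and these possibilities
give the two descent statistics.

In the second case, say that a word of length three is {\em peaked} if it is
equivalent to $132$.
The class of $w$ is given by the peak set of $\pi$, which is the set of $i$
such that $w_{i-1}w_iw_{i+1}$ is peaked.
In particular, no word of length four has both of its factors of length three
peaked.
The words
$$
1111,\qquad 2231,\qquad 1322,\qquad 1323
$$
show in turn that $111$, $112$, $211$, and $212$ are not peaked.
All words of length two are equivalent, and exactly one term of $12\sh3$ is
peaked.
The same is therefore true of
$$
11\sh2\ =\ 112+121+211\qquad\mbox{and}\qquad 22\sh1\ =\ 221+212+122.
$$
So $121$ is peaked, as is exactly one of $221$ and $122$.
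This accounts for all words of length three with a repeated letter, and the
two possibilities give the two peak statistics.
The third case follows by negation.
\QED\medskip

\noindent{\bf 6. Exceptional statistics. }
Call a Hopf statistic {\em exceptional} if it is neither trivial nor
classical.
A {\em tie} of $w$ is an index $i$ with $w_i=w_{i+1}$.
The set of ties is shuffle-compatible~\cite{DL} and clearly
substring-compatible, so it is an example.
In view of Theorem~\ref{thm:main}(ii), one might hope that exceptional
statistics are few, or at least that they see only which letters of a word are
equal.
Both hopes fail.

\begin{thm}\label{thm:exceptional}
There are $2^{\aleph_0}$ exceptional statistics.
Moreover, some exceptional statistic separates two words $w$ and $w'$ such
that $w_i=w_j$ exactly when $w'_i=w'_j$.
\end{thm}

\noindent{\bf Proof. }
Each statistic below records the ties and the positions of certain factors
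with repeated letters.
It is thus substring-compatible, trivial on permutations, and nontrivial on
words of length two.
Only shuffle-compatibility needs proof.

Let $u\sim u'$ and $v\sim v'$, where $u,v$ are disjoint and $u',v'$ are
disjoint.
For a set $S$ of $|u|$ positions, let $w_S$ be the shuffle of $u$ and $v$ that
has $u$ in those positions.
Define $w'_S$ likewise.
A factor of $w_S$ is a shuffle of a factor of $u$ and a factor of $v$, which
we call its {\em parts}.
It is {\em mixed} if both parts are nonempty.
An unmixed factor of $w_S$ is equivalent to the corresponding factor of
$w'_S$.
A mixed factor of length two has distinct letters, so $w_S$ and $w'_S$ have
the same ties.

For the first assertion, fix a set $N$ of positive integers.
Let $\sim_N$ record the ties and, for each $k\in N$, the positions of the
factors of the form $xy^kx$ with $x\neq y$.
If such a factor is mixed, then its parts are $xx$ and $y^k$.
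Its presence is then decided by $S$ and the ties of $u$ and $v$.
Hence $w_S\sim_N w'_S$ for every $S$.
These statistics are distinct, since $1\,2^k\,1\sim_N1\,2^k\,3$ if and only if
$k\notin N$.

For the second assertion, call a word {\em thin} if it has length at least $9$
and at most two distinct letters.
Call a word of length $14$ {\em special} if it has the form
$$
x\,x\,y\,z\ \alpha\ z\,y\,x\ \beta\ x\,z\,y,\qquad
\alpha\in\{xy,yx\},\quad\beta\in\{yz,zy\},
$$
with $x,y,z$ distinct.
The {\em sign} of a special word $w$ is the sign of
$(w_5-w_6)(w_{10}-w_{11})$.
Let $\sim$ record the ties, the first and last positions of each thin factor,
and the position and sign of each special factor.
With $\alpha=xy$ and $\beta=yz$, the choices $(x,y,z)=(1,2,3)$ and $(2,1,3)$
give words with the same equalities and opposite signs.

A mixed factor of length at least $9$ is thin exactly when both parts are
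constant, so $w_S$ and $w'_S$ have the same thin factors.
The letters $x,y,z$ occur $5,5,4$ times in a special word.
Thus a mixed special factor has one constant part and one thin part.
The ties of a thin word determine all of its equalities, so the corresponding
factor of $w'_S$ is also special.
The converse holds by symmetry.
Hence the data recorded for $w_S$ and $w'_S$ agree, except possibly for the
signs of the mixed special factors.

In a mixed special factor, at least one of $\alpha$ and $\beta$ has a letter
from each part.
Exchange the two letters of the first such pair.
This {\em switch} produces another shuffle, in which the factor is still mixed
and special but has the opposite sign.
Nothing else in the recorded data changes.
Indeed, the ties are unchanged.
A factor of length at least $9$ that meets $\alpha$ or $\beta$ contains one of
the triples $xyz$, $zyx$, $xzy$ in positions $2$--$4$, $7$--$9$, $12$--$14$,
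and so is never thin.
Finally, the only tie of a special word is at its first position.
Two special factors therefore share at most one letter, and no other special
factor meets $\alpha$ or $\beta$, either before or after the switch.

It follows that the switches are commuting involutions.
They partition the sets $S$ into blocks, and the blocks are the same for
$(u,v)$ as for $(u',v')$.
On a block with $m$ mixed special factors, each of the $2^m$ choices of their
signs occurs exactly once among the $w_S$, and exactly once among the $w'_S$.
Summing over the blocks gives $[u\sh v]=[u'\sh v']$.
\QED

\begin{rem}
We do not describe all the exceptional statistics.
By Theorem~\ref{thm:main}, they only count maximal chains on posets in which
no chain repeats a label.
On such posets, the quasi-symmetric function of~\cite{BS} determines
$F^\sim_P$ for every Hopf statistic $\sim$.
\end{rem}

\begin{rem}
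No new permutation statistics arise if we require~(\ref{eq:hopf}) only for
distributive lattices with their standard $R$-labelings.
Given a permutation $\sigma$, partially order its letters by setting
$i\prec j$ when $i<j$ and $i$ precedes $j$ in $\sigma$.
In the lattice of order ideals, label each cover by the letter added.
The words of the maximal chains are the rearrangements of $\sigma$ all of
whose inverted pairs of letters are inverted in $\sigma$.
By unitriangularity, every permutation is an integer combination of the sums
of these words, for various $\sigma$.
The identities~(\ref{eq:hopf}) are linear in such sums, so they
imply~(\ref{eq:words}) for permutations.
\end{rem}

\begin{rem}
The shared letter in (H2) is essential to Theorem~\ref{thm:linear}.
Suppose that we ask only for closure under convolution, in which the two
factors are adjacent but do not overlap.
Then the Lie convolution algebra of Patras and Reutenauer~\cite{PR} is a
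further example.
It contains the $(n-1)!$-dimensional space of multilinear Lie elements of
degree $n$, and these do not all depend only on the descent set.
A result in the spirit of Proposition~\ref{prop:descent} is due to
Schocker~\cite{Schocker}: a Lie element that is constant on coplactic classes
is constant on descent classes.
\end{rem}

\end{document}
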